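\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\ds}{/\!\!/}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\en}{\mathsf{n}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\es}{\mathsf{s}}
\newcommand{\ew}{\mathsf{w}}
\newcommand{\vN}{\mathsf{N}}
\newcommand{\vE}{\mathsf{E}}
\newcommand{\vS}{\mathsf{S}}
\newcommand{\vW}{\mathsf{W}}
\newcommand{\mcN}{\mathcal{N}}
\DeclareMathOperator{\ct}{ct}
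\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Wired free fermions]{Free fermions and Grothendieck polynomials with box-dependent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deform the free-fermion vectors behind the refined canonical Grothendieck functions and their duals by attaching two independent parameters to every box. We show that the deformed vectors form dual bases if and only if each array of parameters is carried by wires that cross or bounce at the lattice points. For all such parameters we prove a tableau formula, flagged Jacobi--Trudi formulas, and conjugation symmetry. In particular, we obtain determinant formulas and the dual basis for hybrid Grothendieck polynomials.
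\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stable Grothendieck functions $G_\lambda$ come from the K-theory of Grassmannians~\cite{LS82,FK94}. Buch~\cite{Buch02} wrote them as sums over set-valued tableaux, and Lam and Pylyavskyy~\cite{LP07} wrote their Hall duals $g_\lambda$ as sums over reverse plane partitions. Both families stay well behaved when parameters are inserted: one for each row~\cite{GGL16,CP21}, a pair exchanged by the involution $\omega$~\cite{Yel17}, and finally a parameter $\beta_i$ for each row together with a parameter $\alpha_j$ for each column~\cite{HJKSS1,HJKSS2}. Iwao, Motegi, and Scrimshaw~\cite{IMS} realized these last, refined canonical, functions as matrix elements of a half-vertex operator $e^{H(\xx)}$. They used two pairs of dual bases of fermionic Fock space, one for $G$ and one for $g$.

Several relatives lie outside that construction. The double Schur functions~\cite{Molev09} and the functions of the free-fermionic six-vertex model~\cite{ABPW,Nap,BHS} have parameters attached to diagonals. Factorial Grothendieck polynomials~\cite{McN06} combine diagonal parameters with the K-theoretic one. The hybrid Grothendieck polynomials of Guo, Kang, and Liu~\cite{GKL} interpolate between $G$ and $g$ by means of set-valued reverse plane partitions. This raises the question of how the parameters may depend on a box if the dual bases are to survive.

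Our main result (Theorems~\ref{thm:duality} and~\ref{thm:main}) answers this question. We start from two arbitrary arrays $a$ and $b$, each with one parameter for every box and one more for every row, and define a vector and a covector for each partition. These are biorthogonal \emph{if and only if} both arrays are \emph{wired}. This means that the parameters are carried by wires running south and east along the grid, and at each lattice point two wires either cross or bounce. The choice is free at every lattice point, and is made separately for $a$ and for $b$. In the wired case the normalized matrix elements
\[
G_{\lambda\ds\mu}(\xx/\yy;a,b) = {}^{[a,b]}\bra{\mu}\, e^{H(\xx/\yy)} \ket{\lambda}^{[a,b]}
\]
are given both by a Jacobi--Trudi determinant and by a sum over set-valued reverse plane partitions. The two constructions of~\cite[Thm.~3.10, Thm.~4.1]{IMS} are the cases in which one array is zero and the other has only crossings.

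The family is closed under both classical dualities. The involution $\omega$ transposes the wirings (Theorem~\ref{thm:conjugate}), and Hall duality exchanges $a$ and $b$ (Corollary~\ref{cor:hall}). A bialternant formula (Corollary~\ref{cor:bialternant}) shows that it contains the factorial Grothendieck polynomials. The determinant formula holds with lower and upper flags (Theorem~\ref{thm:flagged}), which extends the flagged determinants of~\cite{HJKSS2}. It has a free-fermion presentation (Proposition~\ref{prop:flagged_fermion}), which~\cite[Prop.~5.3]{IMS} gave for canonical functions with trivial lower flags; see~\cite{Iwao23} for ordinary Grothendieck polynomials. For hybrid Grothendieck polynomials we obtain row and column Jacobi--Trudi formulas and the Hall dual basis, none of which we have found in the literature. We also obtain their image under $\omega$ for arbitrary parameters, which~\cite[Thm.~1.5]{GKL} gives when the parameters are constant (Corollaries~\ref{cor:hybrid} and~\ref{cor:hybrid_dual}).

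The closest recent work is by Adilzhan and Yeliussizov~\cite{AY25,AY26}. Their flagged Grothendieck enumerators contain the canonical $G$ and $g$ through two different specializations, and they satisfy Hamel--Goulden formulas. That work extends the list of determinants, whereas we extend the dual bases and find their exact range. We do not treat ribbon decompositions. Some of our tools are adapted from earlier work: the zero-block arguments from~\cite{HJKSS1,IMS}, the removal of corners from~\cite{Buch02,IMS}, and induction on flags from~\cite{Wachs85,HJKSS2}. Along a single line of boxes, our biorthogonality is the classical one for Malmquist--Takenaka rational functions, which also underlies~\cite{ABPW,BHS}. The case of row parameters resembles the inhomogeneous spin $q$-Whittaker polynomials~\cite{BK} at $q=0$, but we have not compared the two.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:wired} constructs the vectors and proves the duality criterion. Section~\ref{sec:formulas} derives the tableau formula and its consequences. Section~\ref{sec:flagged} treats flags and the hybrid polynomials.

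\section{Background}
\label{sec:background}

A \emph{box} is a pair $c=(i,j)\in\ZZ^2$, drawn in row $i$ and column $j$ in English convention. Its content is $\ct(c)=j-i$. The \emph{quadrant} consists of the boxes with $i,j\ge1$. The north, east, south, and west edges of $c$ are $\en(c),\ee(c),\es(c),\ew(c)$, and $[c]$ is its southeast vertex. The four edges leaving a vertex are called $\vN,\vE,\vS,\vW$. Thus $\vN=\ee(c)$ and $\vW=\es(c)$ at $[c]$.

A \emph{signature} $\lambda$ is a weakly decreasing sequence of integers indexed by an interval of rows, by default $1,\dots,n$. Its diagram consists of the boxes $(i,j)$ in these rows with $j\le\lambda_i$. The box $(i,\lambda_i)$ is a \emph{corner} if $i$ is the last row or $\lambda_i>\lambda_{i+1}$. A partition with at most $n$ parts is also regarded as a signature.

\subsection{Laurent series and supersymmetric functions}

Let $K$ be the completion, with respect to degree, of a polynomial ring over $\mathbb{Q}$ in countably many indeterminates. Let $I$ be the ideal of series without constant term. All parameters and variables lie in $I$. All $K$-modules are completed, so we may always compute modulo terms of high degree, where $I$ is nilpotent. In particular, a family in a free module that reduces to a basis modulo $I$ is a topological basis.

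Let $V$, $V_+$, $V_-$ be the completions of $K[z^{\pm1}]$, $K[z]$, $K[z^{-1}]$. For $u\in I$, the element $1-uz$ is a unit of $V_+$, and $z-u$ is $z$ times a unit of $V_-$. We write $\oint f$ for the coefficient of $z^{-1}$ in $f\in V$. It vanishes on $V_+$ and on $z^{-2}V_-$. If the parameters are complex numbers in the open unit disc, then $\oint$ is $\frac{1}{2\pi\sqrt{-1}}$ times the integral over the unit circle.

For finite alphabets $\xx,\yy$, put $p_k(\xx/\yy)=p_k(\xx)-p_k(\yy)$. This defines $f(\xx/\yy)$ for every symmetric function $f$, and $(\omega f)(\xx/\yy)=f(-\yy/{-\xx})$. We set
\[
\Omega(z)=\prod_k\frac{z-y_k}{z-x_k}=\sum_{k\ge0}h_k(\xx/\yy)z^{-k},
\qquad
\sigma(u)=\prod_k\frac{1-uy_k}{1-ux_k}.
\]
The $k$th factors are denoted by $\Omega_k$ and $\sigma_k$. We put $\Omega_{[r,s]}=\prod_{r\le k\le s}\Omega_k$, which is $1$ if $r>s$.

\subsection{Free fermions and Wick's theorem}

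We use the conventions of~\cite[Sec.~2]{IMS}; see also~\cite{MJD}. The operators $\psi_m,\psi_m^*$ anticommute, except that $\psi_m\psi_m^*+\psi_m^*\psi_m=1$. The shifted vacuum $\ket{m}$ is killed by $\psi_k$ for $k<m$ and by $\psi_k^*$ for $k\ge m$, and $\psi_m\ket{m}=\ket{m+1}$. The anti-involution $*$ exchanges $\psi_m$ with $\psi_m^*$ and $\ket{m}$ with $\bra{m}$. With the current operators $J_k=\sum_m\psi_m\psi^*_{m+k}$, put $H(\xx/\yy)=\sum_{k>0}p_k(\xx/\yy)J_k/k$. The map $\ket{v}\mapsto\bra{0}e^{H(\xx)}\ket{v}$ identifies the charge zero Fock space with symmetric functions. It identifies the pairing $(\ket{u})^*\ket{v}$ with the Hall inner product.

For $f=\sum f_mz^m$ and $g$ in $V$, define
\[
\psi[f]=\sum_m f_m\psi_m,\qquad \psi^*[g]=\sum_m\Bigl(\oint z^mg\Bigr)\psi_m^*.
\]
Their anticommutator is $\oint fg$, and $\psi[f]^*=\psi^*[z^{-1}f(1/z)]$. Moreover $\psi^*[g]\ket{-n}=0$ for $g\in z^{n-1}V_-$. Write $H=H(\xx/\yy)$, and for an alphabet $\uu$ write $\Pi=\prod_l(1-u_lz)$. The standard commutation relations read
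\begin{equation}\label{eq:comm}
\begin{gathered}
e^{H}\psi[f]=\psi[\Omega f]e^{H},\qquad \psi^*[g]e^{H}=e^{H}\psi^*[\Omega g],\\
e^{-H^*(\uu)}\psi[f]=\psi[\Pi f]e^{-H^*(\uu)},\qquad \psi^*[g]e^{-H^*(\uu)}=e^{-H^*(\uu)}\psi^*[\Pi g],\\
\bra{m}e^{H}e^{-H^*(\uu)}\ket{m}=\prod\nolimits_l\sigma(u_l)^{-1}.
\end{gathered}
\end{equation}
We need Wick's theorem in the following form, obtained by anticommuting every $\psi^*$ to the right.

\begin{lemma}\label{lem:wick}
Let $\Theta$ be a product, in any order, of $\psi[F_1],\dots,\psi[F_n]$ and $\psi^*[F'_1],\dots,\psi^*[F'_n]$. If each $\psi^*[F'_j]$ kills $\ket{v}$, then $\Theta\ket{v}=\pm\det[\chi_{ij}\oint F_iF'_j]\,\ket{v}$. Here $\chi_{ij}$ is $1$ if $\psi^*[F'_j]$ stands to the left of $\psi[F_i]$, and $0$ otherwise. The sign is that of the permutation sorting $\Theta$ into $\psi^*[F'_n]\cdots\psi^*[F'_1]\psi[F_1]\cdots\psi[F_n]$.
\end{lemma}

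\section{Wired free fermions}
\label{sec:wired}

\subsection{Wirings}

\begin{dfn}
A \emph{wiring} of the plane, or of the quadrant, assigns a label $a_e\in I$ to each edge $e$ between two of its boxes, so that $\{a_\vN,a_\vW\}=\{a_\vS,a_\vE\}$ as multisets at every interior vertex. The vertex is a \emph{crossing} if $a_\vS=a_\vN$ and $a_\vE=a_\vW$. It is an \emph{elbow} if $a_\vS=a_\vW$ and $a_\vE=a_\vN$.
\end{dfn}

To produce a wiring, choose a crossing or an elbow at each vertex and give each resulting wire a parameter. With only crossings, the labels depend on the row or column. With only elbows, they depend on the diagonal.

Two wirings $a,b$ determine \emph{potentials} $P_c,Q_c\in V$ by $P_{1,1}=Q_{1,1}=1$ and
\begin{equation}\label{eq:potential}
P_d=(z-a_e)P_c,\qquad Q_d=(1-b_ez)Q_c
\end{equation}
whenever $d$ is the north or east neighbor of $c$ and $e$ is their common edge. The vertex rule says precisely that these equations are consistent. Each $Q_c$ is a unit of $V_+$, and $P_c$ is $z^{\ct(c)}$ times a unit of $V_-$. If $d$ is weakly northeast of $c$, then $P_d/P_c$ and $Q_d/Q_c$ are polynomials of degree at most $\ct(d)-\ct(c)$.

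The next lemma lets us change a wiring in a region that we do not want to contribute.

\begin{lemma}\label{lem:pullback}
Let $D\subset\ZZ^2$ be closed under north and west steps. Suppose that for every $c$ there is a smallest $k\ge0$ such that $\pi(c):=c+(k,k)\notin D$. If $Q$ satisfies~\eqref{eq:potential} outside $D$, then $c\mapsto Q_{\pi(c)}$ satisfies~\eqref{eq:potential} for a wiring of the plane. This wiring has the old labels between boxes outside $D$, and an elbow at $[c]$ for every $c\in D$. The same holds for $P$.
\end{lemma}

\begin{proof}
The map $\pi$ preserves contents, so for the first claim it suffices to show that it preserves adjacency. Let $c,d$ be adjacent. While both lie in $D$, we may translate them by $(1,1)$ without changing their images. So we may assume $d\notin D$. If $c\notin D$, both boxes are fixed. Otherwise $d$ is the east or south neighbor of $c$. Then $c+(1,1)$ is the south or east neighbor of $d$, so it lies outside $D$ and equals $\pi(c)$. Finally, for $c\in D$ the new potential agrees at $c$ and $c+(1,1)$, which forces equal labels on $\vW$ and $\vS$ at $[c]$.
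\end{proof}

We always extend wirings of the quadrant to the plane in this way, so that $P_{i,0}=P_{i+1,1}$ and $Q_{i,0}=Q_{i+1,1}$ for $i\ge1$. Our one-particle functions are
\begin{equation}\label{eq:fg}
f_{i,m}=\frac{P_{i,m}}{Q_{i,m+1}},\qquad
g_{i,m}=\frac{Q_{i,m}}{P_{i,m+1}},\qquad
g^\circ_{i,m}=\frac{Q_{i+1,m+1}}{P_{i,m+1}}.
\end{equation}
Modulo $I$ we have $f_{i,m}\equiv z^{m-i}$ and $g_{i,m}\equiv g^\circ_{i,m}\equiv z^{i-m-1}$. The products $fg$ and $fg^\circ$ involve only ratios of potentials, so they do not depend on the normalization at $(1,1)$.

\begin{lemma}\label{lem:vanish}
Let $a,b$ be wirings.
\begin{enumerate}
\item[(a)] If $i\le j$ and $m>k$, then $f_{i,m}g_{j,k}$ and $f_{i,m}g^\circ_{j,k}$ lie in $V_+$.
\item[(b)] If $i\ge j$ and $m<k$, then $f_{i,m}g_{j,k}\in z^{-2}V_-$.
\item[(c)] If $i>j$ and $m\le k$, then $f_{i,m}g^\circ_{j,k}\in z^{-2}V_-$.
\item[(d)] If $\mu\not\subseteq\lambda$, then $\det[\oint F_{ij}f_{i,\lambda_i}g_{j,\mu_j}]=0$ for any $F_{ij}\in V_-$.
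\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the ratio $P_{i,m}/P_{j,k+1}$ is a polynomial. In (b) and (c), the ratio of the $Q$'s is a polynomial of degree at most $d=k-j-m+i-1$, and the ratio of the $P$'s lies in $z^{-d-2}V_-$. For (d), if $\lambda_k<\mu_k$, then the entries with $i\ge k\ge j$ vanish by (b).
\end{proof}

\subsection{Deformed vectors}

We define the vectors without assuming the vertex rule. A \emph{parameter array} $a$ consists of arbitrary labels $a_{\ee(c)}\in I$ for all boxes $c$ of the quadrant, and $a_i:=a_{\es(i,1)}\in I$ for all $i\ge1$. Crossing only these edges, there is a unique path from $(1,1)$ to any box of the quadrant. So for two arrays $a,b$, Equation~\eqref{eq:potential} on these edges still defines $P$ and $Q$. We put $P_{i,0}=P_{i+1,1}$ and $Q_{i,0}=Q_{i+1,1}$, and define $f_{i,m},g_{i,m}$ for $m\ge0$ by~\eqref{eq:fg}.

The array $a$ is \emph{wired} if it extends to a wiring of the quadrant. Equivalently, each $P_{i,j}/P_{i+1,j}$ has the form $z-u$ with $u\in I$.

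Write $\ba_n=(a_1,\dots,a_n)$ and $\bb_n=(b_1,\dots,b_n)$. For partitions $\lambda,\mu$ with at most $n$ parts, define
\begin{align*}
\lvert\lambda)_{a,b}&=\prod_{1\le i\le l\le n}(1-a_ib_l)\;\psi[f_{1,\lambda_1}]\cdots\psi[f_{n,\lambda_n}]\,e^{-H^*(\bb_n)}\ket{-n},\\
{}_{a,b}(\mu\rvert&=\prod_{1\le i\le l\le n}(1-b_ia_l)\;\bra{-n}e^{-H(\ba_n)}\,\psi^*[g_{n,\mu_n}]\cdots\psi^*[g_{1,\mu_1}].
\end{align*}
The substitution $f(z)\mapsto z^{-1}f(1/z)$ sends $f_{i,m}$ for $(b,a)$ to $g_{i,m}$ for $(a,b)$. Hence
\begin{equation}\label{eq:star}
{}_{a,b}(\mu\rvert=\bigl(\lvert\mu)_{b,a}\bigr)^*.
\end{equation}
Modulo $I$ the vectors $\lvert\lambda)$ reduce to the Schur basis, so they form a topological basis in charge zero.

\begin{prop}\label{prop:wick}
For arbitrary parameter arrays, these vectors do not depend on $n$, and
\begin{equation}\label{eq:wick}
(\mu\rvert e^{H(\xx/\yy)}\lvert\lambda)=\prod_{i=1}^n\frac{1-a_ib_i}{\sigma(b_i)}\,\det\Bigl[\oint\Omega f_{i,\lambda_i}g_{j,\mu_j}\Bigr]_{i,j=1}^n.
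\end{equation}
\end{prop}

\begin{proof}
Let $\ket{v}=e^{-H^*(b_n)}\ket{-n}=\sum_{k\ge0}(-b_n)^k\psi_{-n}\cdots\psi_{-n-k+1}\ket{-n-k}$. Then $\psi_{-n}\ket{v}=\ket{-n+1}$. By~\eqref{eq:comm}, $\psi[z^{-m}(1-b_nz)]$ kills $\ket{v}$ for $m>n$, so $\psi_{-n-k}\ket{v}=b_n^k\ket{-n+1}$ for $k\ge0$. Since $f_{n,0}=\prod_{l<n}(1-b_lz)\prod_{i\le n}(z-a_i)^{-1}$, we get
\[
\psi[f_{n,0}]e^{-H^*(\bb_n)}\ket{-n}=\prod_{i=1}^n(1-a_ib_n)^{-1}\,e^{-H^*(\bb_{n-1})}\ket{-n+1}.
\]
Together with~\eqref{eq:star}, this proves independence of $n$.

Next, $Q_{j,\mu_j}/Q_{n+1,1}$ is a polynomial of degree at most $\mu_j-j+n$, so $\Omega g_{j,\mu_j}/Q_{n+1,1}\in z^{n-1}V_-$. As $Q_{n+1,1}^{-1}=\prod_{l\le n}(1-b_lz)$, the operator $\psi^*[\Omega g_{j,\mu_j}]$ kills $e^{-H^*(\bb_n)}\ket{-n}$. Move $e^{H(\xx/\yy)}$ to the left and apply Lemma~\ref{lem:wick}. This gives the determinant times the two prefactors and
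\begin{equation}\label{eq:szego}
\bra{-n}e^{-H(\ba_n)}e^{H(\xx/\yy)}e^{-H^*(\bb_n)}\ket{-n}=\prod_{i,l=1}^n(1-a_ib_l)^{-1}\prod_{l=1}^n\sigma(b_l)^{-1}.
\end{equation}
Collecting the factors gives~\eqref{eq:wick}.
\end{proof}

\subsection{One pair of variables}

Let $a,b$ be wirings of the plane, and take $\xx=(x)$ and $\yy=(y)$. For a box $c$, put
\[
\rho_c=1-a_{\ew(c)}b_{\es(c)},\qquad \varepsilon_c=b_\vS-b_\vW\ \text{ at the vertex }[c].
\]
For a finite set of boxes $\theta$, let $\rho_\theta$ and $\varepsilon_\theta$ be the products of these over $\theta$, and let
\begin{equation}\label{eq:U}
U_\theta(x/y)=\prod_{c\in\theta}\frac{\xi_c-\eta_c}{(1-b_{\ee(c)}\xi_c)(1-b_{\es(c)}\eta'_c)}.
\end{equation}
Here
\begin{itemize}
\item $\xi_c=a_{\en(c)}$ if the north neighbor of $c$ is in $\theta$, and $\xi_c=x$ otherwise;
\item $\eta_c=a_{\ee(c)}$ if the east neighbor of $c$ is in $\theta$, and $\eta_c=y$ otherwise;
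\item $\eta'_c=a_{\ew(c)}$ if the west neighbor of $c$ is in $\theta$, and $\eta'_c=y$ otherwise.
\end{itemize}
For signatures $\mu\subseteq\lambda$, define
\[
\tau_{\lambda/\mu}(x/y)=\prod_i\sigma(b_{\es(i,\mu_i+1)})\sum_\kappa\varepsilon_{\mu/\kappa}\,U_{\lambda/\kappa}(x/y),
\qquad
\mcN_\mu=\prod_j\frac{A_j}{\rho_{(j,\mu_j+1)}}.
\]
The sum is over all $\kappa$ obtained from $\mu$ by deleting a set of corners. The factor $A_j=(1-b_\vW u)/(1-b_\vS u)$ is read at the vertex $[(j,\mu_j)]$, with $u=a_\vN$ if $(j,\mu_j)$ is a corner and $u=a_\vE$ otherwise.

\begin{prop}\label{prop:onestep}
For signatures $\mu\subseteq\lambda$ on any interval of rows,
\[
\det\Bigl[\oint\frac{z-y}{z-x}f_{i,\lambda_i}g_{j,\mu_j}\Bigr]=\mcN_\mu\,\rho_{\lambda/\mu}\,\tau_{\lambda/\mu}(x/y).
\]
Consequently, $\det[\oint f_{i,\lambda_i}g_{j,\mu_j}]=\mcN_\mu\delta_{\lambda\mu}$ for all signatures $\lambda,\mu$.
\end{prop}

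\begin{proof}
\emph{Step 1.} We first show that for $\kappa\subseteq\lambda$,
\begin{equation}\label{eq:step1}
\det\Bigl[\oint\Omega f_{i,\lambda_i}g^\circ_{j,\kappa_j}\Bigr]=\rho_{\lambda/\kappa}\,U_{\lambda/\kappa}\prod_i\frac{\sigma(b_{\es(i,\kappa_i+1)})}{\rho_{(i,\kappa_i+1)}}.
\end{equation}
We may give each wire its own indeterminate. Both sides are then power series in finitely many parameters that converge on the unit polydisc. So we may take generic complex parameters and use residues.

By Lemma~\ref{lem:vanish}(c), the matrix is block triangular with a cut after row $i$ whenever $\lambda_{i+1}\le\kappa_i$. The right side factors in the same way. It therefore suffices to treat a single empty row, and a connected shape with no empty row.

For an empty row, the integrand is $\Omega(z)/((z-u)(1-vz))$ with $u=a_{\ee(i,\kappa_i)}$ and $v=b_{\es(i,\kappa_i+1)}$. The only pole outside the unit circle is $1/v$, and the integral is $\sigma(v)/(1-uv)$, as required.

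Now let the shape be connected, with nonempty rows $1,\dots,n$. The right side of~\eqref{eq:step1} simplifies to
\begin{equation}\label{eq:connected}
\prod_{i=1}^n\frac{1}{1-b_{\es(i,\kappa_i+1)}x}\prod_{c\in\lambda/\kappa}\frac{\xi_c-\eta_c}{1-b_{\ee(c)}\xi_c}.
\end{equation}
Separating the residue at $x$, write the $(i,j)$ entry as $(x-y)f_{i,\lambda_i}(x)g^\circ_{j,\kappa_j}(x)+R_{ij}$. By Lemma~\ref{lem:vanish}(a), the matrix $R$ is strictly lower triangular. Its adjugate can be nonzero only in position $(n,1)$, so the determinant equals
\begin{equation}\label{eq:rankone}
(x-y)f_{1,\lambda_1}(x)g^\circ_{n,\kappa_n}(x)\prod_{i=1}^{n-1}(-R_{i+1,i}).
\end{equation}
Call a box of $\lambda/\kappa$ a \emph{top box} if its north neighbor is not in $\lambda/\kappa$, and put $t_i=a_{\es(i,\kappa_i+1)}$. Apply~\eqref{eq:potential} along the northwest rim of the shape, from $(n,\kappa_n+1)$ to $(1,\lambda_1)$ for $P$ and from $(n+1,\kappa_n+1)$ to $(1,\lambda_1+1)$ for $Q$. This gives
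\[
(x-y)f_{1,\lambda_1}(x)g^\circ_{n,\kappa_n}(x)=\frac{\prod_{i<n}(x-t_i)}{\prod_{i\le n}(1-b_{\es(i,\kappa_i+1)}x)}\prod_{c\text{ top}}\frac{x-\eta_c}{1-b_{\ee(c)}x}.
\]
The only possible pole of $f_{i+1,\lambda_{i+1}}g^\circ_{i,\kappa_i}$ in the unit disc is a simple pole at $t_i$. Hence
\[
-R_{i+1,i}=\frac{1}{x-t_i}\prod_c\frac{t_i-\eta_c}{1-b_{\ee(c)}t_i},
\]
where $c$ runs over the boxes of row $i+1$ that are not top boxes. In this product we may replace $t_i$ by $\xi_c$. Indeed, the leftmost such box has $\xi_c=t_i$. If a box other than the last has $\xi_c=t_i\ne\eta_c$, then its northeast vertex is a crossing of $a$, so the next box also has $\xi=t_i$. Thus either $\xi_c=t_i$ throughout, or both versions of the product vanish. So~\eqref{eq:rankone} equals~\eqref{eq:connected}.

\emph{Step 2.} Let $m=\mu_j$, and read the labels at $[(j,m)]$. With $h=Q_{j+1,m}/P_{j,m+1}$ we have
\[
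g_{j,m}=(1-b_\vW z)h,\quad g^\circ_{j,m}=(1-b_\vS z)h,\quad g^\circ_{j,m-1}=(z-a_\vN)h,\quad g_{j+1,m}=(z-a_\vE)h.
\]
Apply the identity
\[
(1-b_\vS u)(1-b_\vW z)=(1-b_\vW u)(1-b_\vS z)+(b_\vS-b_\vW)(z-u)
\]
to the columns of the determinant from left to right, with $u$ as in the definition of $A_j$. If $(j,m)$ is not a corner, the last term is a multiple of the next column, so $g_{j,m}$ may be replaced by $A_jg^\circ_{j,m}$. If $c=(j,m)$ is a corner, then
\[
g_{j,m}=A_j\Bigl(g^\circ_{j,m}+\frac{\varepsilon_c}{1-a_\vN b_\vW}\,g^\circ_{j,m-1}\Bigr).
\]
Expand by multilinearity and use~\eqref{eq:step1}. A deleted corner $c=(j,m)$ contributes only if $\varepsilon_c\ne0$, and then $[c]$ is a crossing of $b$. In that case $b_{\es(j,m)}=b_{\es(j,m+1)}$ and $1-a_\vN b_\vW=\rho_{(j,m+1)}$. The factor $\rho_c$ of $\rho_{\lambda/\kappa}$ cancels the denominator $\rho_{(j,\kappa_j+1)}$. So the term of $\kappa$ is $\mcN_\mu\rho_{\lambda/\mu}\prod_i\sigma(b_{\es(i,\mu_i+1)})\,\varepsilon_{\mu/\kappa}U_{\lambda/\kappa}$, which proves the formula.

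For the last claim, set $x=y$. The northeastern box of a nonempty skew shape $\theta$ contributes $x-y$ to $U_\theta$, so $\tau_{\lambda/\mu}=\delta_{\lambda\mu}$. The case $\mu\not\subseteq\lambda$ is Lemma~\ref{lem:vanish}(d).
\end{proof}

\subsection{Duality of the deformed vectors}

\begin{thm}\label{thm:duality}
Let $a,b$ be arbitrary parameter arrays. Then ${}_{a,b}(\mu\vert\lambda)_{a,b}=0$ for all partitions $\lambda\ne\mu$ if and only if both $a$ and $b$ are wired. In that case
\[
Z_\lambda:=(\lambda\vert\lambda)=\mcN_\lambda\prod_{i=1}^n(1-a_ib_i)
\]
is a unit of $K$.
\end{thm}

\begin{proof}
If $a,b$ are wired, combine Propositions~\ref{prop:wick} and~\ref{prop:onestep}.

Conversely, assume orthogonality. We show by induction on $p$ that $P_{p,m}/P_{p+1,m}$ and $Q_{p,m}/Q_{p+1,m}$ are linear for all $m\ge1$. By~\eqref{eq:star} the hypothesis is symmetric in $a$ and $b$, so in the inductive step it is enough to treat $P$. By induction, Lemma~\ref{lem:vanish}(a),(b) hold for $i,j\le p$. They also hold for $i=j$ in any row, since no vertex rule is needed there.

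Fix $0\le k<m$ and a strictly decreasing sequence $\theta$ of $p-1$ integers larger than $m$. Take
\[
\lambda=(\theta,m,m),\qquad \mu=(\theta,m-1,k),\qquad M_{ij}=\oint f_{i,\lambda_i}g_{j,\mu_j}.
\]
The upper left $p\times p$ block of $M$ is diagonal, and $M_{pp}=0$. Hence by~\eqref{eq:wick},
\[
0=\det M=-M_{p,p+1}M_{p+1,p}\prod_{i<p}M_{ii}.
\]
The entries $M_{p+1,p}$ and $M_{ii}$ for $i<p$ are congruent to $1$ modulo $I$. Therefore $\oint f_{p,m}g_{p+1,k}=0$ for all $0\le k<m$.

The module $P_{p+1,0}V_+$ contains $f_{p,m}$ and has the topological basis $\{f_{p+1,k}\}_{k\ge0}$. By biorthogonality within row $p+1$, the coefficient of $f_{p+1,k}$ in $f_{p,m}$ is a unit times $\oint f_{p,m}g_{p+1,k}$. So only indices $k\ge m$ occur, and $f_{p,m}\in P_{p+1,m}V_+$. Thus $P_{p,m}/P_{p+1,m}\in V_+$. This ratio also lies in $z+IV_-$, so it equals $z-u$ for some $u\in I$.
\end{proof}

For wired arrays we normalize the two dual bases as
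\[
\ket{\lambda}^{[a,b]}=\rho_\lambda^{-1}\lvert\lambda)_{a,b},\qquad {}^{[a,b]}\bra{\mu}=\rho_\mu Z_\mu^{-1}\,{}_{a,b}(\mu\rvert,
\]
where $\rho_\lambda$ is the product over the usual Young diagram. Taking $n=0$ shows that the empty partition gives $\ket{0}$ and $\bra{0}$.

\section{Grothendieck functions and algebraic formulas}
\label{sec:formulas}

For wirings $a,b$ of the quadrant, define
\[
G_{\lambda\ds\mu}(\xx/\yy;a,b)={}^{[a,b]}\bra{\mu}e^{H(\xx/\yy)}\ket{\lambda}^{[a,b]},\qquad G_\lambda=G_{\lambda\ds\emptyset}.
\]
These are elements of the completed ring of symmetric functions, evaluated at $\xx/\yy$.

\subsection{Tableau and Jacobi--Trudi formulas}

We define the tableaux with flags and for wirings of the plane, as Section~\ref{sec:flagged} needs this generality. A pair of \emph{flags} consists of weakly increasing integer sequences $\br=(r_1,\dots,r_n)$ and $\bs=(s_1,\dots,s_n)$ with $r_1\ge1$ and $s_1\ge0$.

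\begin{dfn}
Let $\mu\subseteq\lambda$ be signatures. A \emph{tableau} of shape $\lambda\ds\mu$ with flags $\br,\bs$ assigns a nonempty set $T(c)\subset\ZZ_{\ge0}$ to every box of $\lambda$ such that:
\begin{itemize}
\item $\max T(c)\le\min T(d)$ if $d$ is the east or south neighbor of $c$;
\item $0\in T(c)$ if and only if $c\in\mu$;
\item the positive entries in row $i$ lie in $[r_i,s_i]$.
\end{itemize}
Let $T^k$ be the set of boxes containing $k$. Let $c_{i,k}$ be the leftmost box in row $i$ of the plane that has no entry less than $k$. The \emph{weight} of $T$ is
\[
\wt(T)=\prod_{c\in\lambda}\varepsilon_c^{|T(c)|-1}\,\prod_{k\ge1}U_{T^k}(x_k/y_k)\,\prod_{i=1}^n\prod_{k=r_i}^{s_i}\sigma_k(b_{\es(c_{i,k})}).
\]
We write $W^{\br,\bs}_{\lambda\ds\mu}$ for the sum of the weights.
\end{dfn}

These are the set-valued reverse plane partitions of~\cite{GKL}, except that the corners of $\mu$ may also receive positive entries. For wirings of the quadrant, $\varepsilon_c=0$ in the columns $j\le0$, so only the usual Young diagram matters.

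\begin{lemma}\label{lem:recursion}
Suppose $r_n\le s_n=k$. Let $p$ be the first row with $s_p=k$, and put $s'_i=\min(s_i,k-1)$. Then
\[
W^{\br,\bs}_{\lambda\ds\mu}=\sum_\nu\tau_{\lambda/\nu}(x_k/y_k)\,W^{\br,\bs'}_{\nu\ds\mu}.
\]
The sum is over $\mu\subseteq\nu\subseteq\lambda$ with $\nu_i=\lambda_i$ for $i<p$, and $\tau$ is computed on the rows $p,\dots,n$.
\end{lemma}

\begin{proof}
Given $T$, let $\nu$ consist of the boxes with an entry less than $k$, and let $\kappa$ consist of the boxes of $\lambda$ not containing $k$. Then $\kappa\subseteq\nu$. A box of $\nu/\kappa$ has no east or south neighbor in $\nu$, so it is a corner of $\nu$, and it lies in a row $i\ge p$. Erasing $k$ leaves a tableau of shape $\nu\ds\mu$. Conversely, any such tableau and any set of corners of $\nu$ in the rows $i\ge p$ determine a unique $T$. The two weights differ by the factor $\varepsilon_{\nu/\kappa}U_{\lambda/\kappa}(x_k/y_k)\prod_{i\ge p}\sigma_k(b_{\es(i,\nu_i+1)})$.
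\end{proof}

\begin{thm}\label{thm:main}
Let $a,b$ be wirings of the quadrant, and let $\xx,\yy$ each have $m$ variables. Let $\lambda,\mu$ be partitions with at most $n$ parts. Then $G_{\lambda\ds\mu}=0$ unless $\mu\subseteq\lambda$, in which case
\[
\prod_{i=1}^n\sigma(b_i)\;G_{\lambda\ds\mu}(\xx/\yy;a,b)
=\frac{1}{\mcN_\mu\rho_{\lambda/\mu}}\det\Bigl[\oint\Omega f_{i,\lambda_i}g_{j,\mu_j}\Bigr]_{i,j=1}^n
=\sum_T\wt(T).
\]
The sum is over the tableaux of shape $\lambda\ds\mu$ with flags $r_i=1$ and $s_i=m$.
\end{thm}

\begin{proof}
The vanishing and the first equality follow from Proposition~\ref{prop:wick} and Lemma~\ref{lem:vanish}(d). By Theorem~\ref{thm:duality}, the identity operator in charge zero is $\sum_\nu\ket{\nu}^{[a,b]}\,{}^{[a,b]}\bra{\nu}$. Inserting it gives the branching rule
\begin{equation}\label{eq:branching}
G_{\lambda\ds\mu}(\xx\sqcup\xx'/\yy\sqcup\yy')=\sum_{\mu\subseteq\nu\subseteq\lambda}G_{\lambda\ds\nu}(\xx'/\yy')\,G_{\nu\ds\mu}(\xx/\yy).
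\end{equation}
For one pair of variables, Proposition~\ref{prop:onestep} gives $\prod_i\sigma(b_i)\,G_{\lambda\ds\nu}=\tau_{\lambda/\nu}$. So the left side satisfies the recursion of Lemma~\ref{lem:recursion}. For $m=0$, both it and the tableau sum equal $\delta_{\lambda\mu}$.
\end{proof}

\subsection{Conjugation}

For a wiring $a$, let $a'$ be obtained by transposing the grid and negating all labels. Transposition exchanges $\vN$ with $\vW$ and $\vS$ with $\vE$, so $a'$ is again a wiring.

\begin{lemma}\label{lem:transpose}
For a skew shape $\theta$ with transpose $\theta'$, we have $U_\theta(x/y;a,b)=U_{\theta'}(-y/{-x};a',b')$. Also $\varepsilon_c(b)=\varepsilon_{c'}(b')$ for every box $c$.
\end{lemma}

\begin{proof}
The second claim is the identity $b_\vS-b_\vW=b_\vN-b_\vE$. For the first, the substitution exchanges the two factors of each denominator in~\eqref{eq:U}. It remains to prove
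\[
\prod_{c\in\theta}(\xi_c-\eta_c)=\prod_{c\in\theta}(\xi'_c-\eta'_c),
\]
where $\xi'_c=a_{\es(c)}$ if the south neighbor of $c$ is in $\theta$, and $\xi'_c=x$ otherwise. We may assume that $\theta$ is connected.

Each $2\times2$ square in $\theta$ contributes $a_\vW-a_\vS$ on the left through its southwest box. It contributes the equal factor $a_\vE-a_\vN$ on the right through its northeast box. If one of these factors is zero, we are done. Otherwise every interior vertex of $\theta$ is a crossing. The interior edges between two given adjacent columns then share one label, and the same holds for rows. On either side, the remaining factors are one $x-y$, one $x-u$ for each pair of adjacent columns with label $u$, and one $u-y$ for each pair of adjacent rows with label $u$.
\end{proof}

\begin{thm}\label{thm:conjugate}
We have $\omega G_{\lambda\ds\mu}(\xx;a,b)=G_{\lambda'\ds\mu'}(\xx;a',b')$. Consequently, $G_{\lambda\ds\mu}(\xx/\yy;a,b)$ is also given by the determinant formula of Theorem~\ref{thm:main} for $\lambda',\mu',a',b'$, with any size $n\ge\lambda_1$ and with $\xx/\yy$ replaced by $-\yy/{-\xx}$.
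\end{thm}

\begin{proof}
We transpose the tableaux in Theorem~\ref{thm:main} and replace $\xx/\yy$ by $-\yy/{-\xx}$. Each $T^k$ is a skew shape by the proof of Lemma~\ref{lem:recursion}, so Lemma~\ref{lem:transpose} matches the factors $U$ and $\varepsilon$. For fixed $k$, let $\nu$ be the partition formed by the boxes with an entry less than $k$. The remaining factor is
\[
\prod_i\frac{\sigma_k(b_{\es(i,\nu_i+1)})}{\sigma_k(b_i)}=\prod_{c\in\nu}\frac{\sigma_k(b_\vE)}{\sigma_k(b_\vW)},
\]
with the labels read at $[c]$. The substitution turns the factor of $c$ into $\sigma_k(b_\vN)/\sigma_k(b_\vS)$, which is the same by the vertex rule.
\end{proof}

\subsection{Hall duality and Cauchy identities}

Put $z_\lambda=Z_\lambda/(\rho_\lambda\bar\rho_\lambda)$, where $\bar\rho_\lambda$ is $\rho_\lambda$ with $a$ and $b$ exchanged. The second identity below extends the skew Cauchy identities of~\cite{Yel19,IMS} and is proved as in~\cite{IMS}.

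\begin{cor}\label{cor:hall}
We have $\langle G_\lambda(\xx;a,b),G_\mu(\xx;b,a)\rangle=z_\lambda\delta_{\lambda\mu}$, and
\[
\sum_\lambda\frac{z_\nu}{z_\lambda}G_{\lambda\ds\mu}(\xx;a,b)G_{\lambda\ds\nu}(\yy;b,a)
=\prod_{i,j}\frac{1}{1-x_iy_j}\sum_\kappa\frac{z_\kappa}{z_\mu}G_{\nu\ds\kappa}(\xx;a,b)G_{\mu\ds\kappa}(\yy;b,a).
\]
\end{cor}

\begin{proof}
By~\eqref{eq:star}, $(\ket{\lambda}^{[b,a]})^*=z_\lambda\,{}^{[a,b]}\bra{\lambda}$, which gives the first claim. Applying $*$ shows that $z_\lambda$ is symmetric in $a,b$ and that
\[
{}^{[a,b]}\bra{\lambda}e^{H^*(\yy)}\ket{\nu}^{[a,b]}=\frac{z_\nu}{z_\lambda}G_{\lambda\ds\nu}(\yy;b,a).
\]
Now take the $(\mu,\nu)$ matrix element of $e^{H(\xx)}e^{H^*(\yy)}=\prod_{i,j}(1-x_iy_j)^{-1}e^{H^*(\yy)}e^{H(\xx)}$, inserting the identity operator on both sides.
\end{proof}

\subsection{Bialternants and specializations}

\begin{cor}\label{cor:bialternant}
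Let $F_{i,m}=f_{i,m}/P_{n+1,1}\in V_+$. For $\ell(\lambda)\le n$ and $\xx_n=(x_1,\dots,x_n)$,
\[
G_\lambda(\xx_n/\ba_n;a,b)=\rho_\lambda^{-1}\,\frac{\det[F_{i,\lambda_i}(x_k)]_{i,k=1}^n}{\det[F_{i,0}(x_k)]_{i,k=1}^n}.
\]
\end{cor}

\begin{proof}
Here $\Omega f_{i,m}=F_{i,m}/\prod_k(z-x_k)$ and $g_{j,0}\in V_+$. So the $(i,j)$ entry in Theorem~\ref{thm:main} is $\sum_kF_{i,\lambda_i}(x_k)g_{j,0}(x_k)/\prod_{l\ne k}(x_k-x_l)$. Thus $\rho_\lambda G_\lambda$ is $\det[F_{i,\lambda_i}(x_k)]$ times a factor independent of $\lambda$. This factor is determined by $G_\emptyset=1$.
\end{proof}

\begin{ex}\label{ex:canonical}
Let $\gamma$ be the wiring with only crossings given by $\gamma_{\es(i,j)}=\beta_i$ and $\gamma_{\ee(i,j)}=-\alpha_j$. For $(a,b)=(0,\gamma)$ and $(a,b)=(\gamma,0)$ respectively, and $m\ge1$, we get
\[
f_{i,m}=z^{m-i}\frac{\prod_{k<i}(1-\beta_kz)}{\prod_{k\le m}(1+\alpha_kz)},
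\qquad
f_{i,m}=\frac{\prod_{k<m}(z+\alpha_k)}{\prod_{k<i}(z-\beta_k)}.
\]
All normalizing constants are $1$, and by~\eqref{eq:comm} our vectors are the vectors $\ket{\lambda}^{[\bal,\bbe]}$ and $\ket{\lambda}_{[\bal,\bbe]}$ of~\cite{IMS}. Hence $G_{\lambda\ds\mu}(\xx;0,\gamma)$ and $G_{\lambda\ds\mu}(\xx;\gamma,0)$ are the functions $G_{\lambda\ds\mu}(\xx;\bal,\bbe)$ and $g_{\lambda/\mu}(\xx;\bal,\bbe)$ of that paper. Taking both $a$ and $b$ of this type, with independent parameters, gives a common generalization with four sequences of parameters.
\end{ex}

\begin{ex}
If $a$ and $b$ have only elbows, the $f_{i,m}$ are ratios of shifted powers, as in~\cite{ABPW,Nap,BHS}. Suppose instead that $a$ has only elbows and $b=\gamma$ with $\alpha_j=0$ and $\beta_i=\beta$. Then
\[
F_{i,m}=(z-u_1)\cdots(z-u_{m+n-i})(1-\beta z)^{i-1},
\]
where $u_1,u_2,\dots$ are the labels of successive diagonals. Up to a scalar and a change of parameters, Corollary~\ref{cor:bialternant} is then the bialternant formula~\cite{IN13} for the factorial Grothendieck polynomials.
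\end{ex}

\section{The flagged version}
\label{sec:flagged}

\subsection{Flagged Jacobi--Trudi formulas}

Let $C$ be a set of corners of $\mu$. Let $W^{\br,\bs}_{\lambda/\mu,C}$ be the sum of the weights of the tableaux in which every box of $\mu\setminus C$ contains only $0$. Taking all corners gives $W^{\br,\bs}_{\lambda\ds\mu}$. Taking $C=\emptyset$ gives fillings of the ordinary skew shape $\lambda/\mu$. Put $g^C_j=g_{j,\mu_j}$ if $(j,\mu_j)\in C$, and $g^C_j=g^\circ_{j,\mu_j}$ otherwise.

\begin{thm}\label{thm:flagged}
For all wirings $a,b$ of the plane, signatures $\mu\subseteq\lambda$, sets $C$ of corners of $\mu$, and flags $\br,\bs$,
\begin{equation}\label{eq:flagged}
W^{\br,\bs}_{\lambda/\mu,C}=\frac{\prod_{j=1}^n\rho_{(j,\mu_j+1)}}{\rho_{\lambda/\mu}\prod_{(j,\mu_j)\in C}A_j}\,
\det\Bigl[\oint\Omega_{[r_j,s_i]}\,f_{i,\lambda_i}\,g^C_j\Bigr]_{i,j=1}^n.
\end{equation}
\end{thm}

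\begin{proof}
Apply Lemma~\ref{lem:pullback} to $b$, with $D$ the union of $\mu\setminus C$ and the rows $i\le0$. In the new wiring, $\varepsilon_c=0$ for $c\in\mu\setminus C$, and $A_j=1$ for $(j,\mu_j)\notin C$. The new $g_{j,\mu_j}$ is the old $g_j^C$. The functions $f_{i,\lambda_i}$, the remaining factors in~\eqref{eq:flagged}, and the weights of the tableaux counted on its left side are unchanged, because they involve $Q$ only outside $D$. So it suffices to prove
\begin{equation}\label{eq:reduced}
\Delta^{\br,\bs}_{\lambda,\mu}:=\det\Bigl[\oint\Omega_{[r_j,s_i]}f_{i,\lambda_i}g_{j,\mu_j}\Bigr]=\mcN_\mu\,\rho_{\lambda/\mu}\,W^{\br,\bs}_{\lambda\ds\mu}
\end{equation}
under the assumption
\begin{equation}\label{eq:assumption}
Q_{j,\mu_j}=Q_{j+1,\mu_j+1}\quad\text{whenever }\mu_j=\mu_{j+1}.
\end{equation}
We use induction on $n+s_n$, the case $n=0$ being trivial.

\emph{Case $r_n\le s_n$.} Let $k,p,\bs'$ be as in Lemma~\ref{lem:recursion}. For $i\ge p$ and all $j$, we have $\Omega_{[r_j,s_i]}=\Omega_{[r_j,k-1]}\Omega_k$. Hence the determinant depends linearly on $\bigwedge_{i\ge p}\Omega_kf_{i,\lambda_i}$. As $\nu$ runs over the signatures on the rows $p,\dots,n$, the wedges $\bigwedge_{i\ge p}f_{i,\nu_i}$ form a topological basis of $\bigwedge^{n-p+1}V$. Proposition~\ref{prop:onestep} provides the dual functionals. Together with Lemma~\ref{lem:vanish}(d), it gives
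\[
\bigwedge_{i\ge p}\Omega_kf_{i,\lambda_i}=\sum_{\nu\subseteq\lambda}\rho_{\lambda/\nu}\,\tau_{\lambda/\nu}(x_k/y_k)\bigwedge_{i\ge p}f_{i,\nu_i}.
\]
Setting $\nu_i=\lambda_i$ for $i<p$ makes $\nu$ a signature on all $n$ rows. Therefore
\[
\Delta^{\br,\bs}_{\lambda,\mu}=\sum_\nu\rho_{\lambda/\nu}\,\tau_{\lambda/\nu}(x_k/y_k)\,\Delta^{\br,\bs'}_{\nu,\mu}.
\]
The terms with $\mu\not\subseteq\nu$ vanish by Lemma~\ref{lem:vanish}(d). Now~\eqref{eq:reduced} follows by induction and Lemma~\ref{lem:recursion}.

\emph{Case $r_n>s_n$.} Let $q<n$ be the number of $j$ with $r_j\le s_n$. The rows $j>q$ of a tableau admit no positive entry. In the columns $j>q$ of the matrix, $\Omega_{[r_j,s_i]}=1$. Suppose $\lambda_l>\mu_l$ for some $l>q$. Then there is no tableau, and the entries with $i\le l\le j$ vanish by Lemma~\ref{lem:vanish}(a). So both sides of~\eqref{eq:reduced} are zero.

Suppose instead that $\lambda_j=\mu_j$ for all $j>q$. If $q=0$, the claim is Proposition~\ref{prop:onestep}. If $q>0$, the entries with $j\le q<i$ vanish. When $\mu_q>\mu_{q+1}$, this is Lemma~\ref{lem:vanish}(b). When $\mu_q=\mu_{q+1}$, assumption~\eqref{eq:assumption} shows that
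\[
\frac{Q_{j,\mu_j}}{Q_{i,\lambda_i+1}}=\frac{Q_{j,\mu_j}}{Q_{q,\mu_q}}\cdot\frac{Q_{q+1,\mu_q+1}}{Q_{i,\lambda_i+1}}
\]
is a polynomial of degree at most $\mu_j-j-\lambda_i+i-1$, so the proof of that lemma applies.

The lower diagonal block has determinant $\mcN_{(\mu_{q+1},\dots,\mu_n)}$ by Proposition~\ref{prop:onestep}. The upper one is given by induction. Passing to the first $q$ rows can create only one new corner, namely $(q,\mu_q)$ when $\mu_q=\mu_{q+1}$. By~\eqref{eq:assumption} this box has $\varepsilon=0$ and $A_q=1$. So the tableau sum is unchanged, and $\mcN_\mu$ is the product of the constants of the two blocks. This proves~\eqref{eq:reduced}.
\end{proof}

\begin{remark}
For $C=\emptyset$, both sides of~\eqref{eq:flagged} factor between the rows $i$ and $i+1$ whenever $\lambda_{i+1}\le\mu_i$, by Lemma~\ref{lem:vanish}(c). So the flags need only increase at the rows with $\mu_i<\lambda_{i+1}$, which is the hypothesis of~\cite{HJKSS2}. Take $\yy=0$ and the wirings of Example~\ref{ex:canonical}, extended to the plane by crossings with $\alpha_0=0$. Then~\eqref{eq:flagged} has the row-flagged determinants of that paper, with $\bal$ negated. Column flags are handled by Lemma~\ref{lem:transpose}.
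\end{remark}

\subsection{Free-fermion presentation}

The flags prescribe the moments at which the fermions are inserted.

\begin{prop}\label{prop:flagged_fermion}
Let $a,b$ be wirings of the quadrant and $\mu\subseteq\lambda$ partitions with at most $n$ parts. Suppose $r_i\le s_i$ for all $i$, and let $\xx,\yy$ have $m=s_n$ variables. Put $\Theta=\Theta_1\cdots\Theta_m$, where
\[
\Theta_k=\Bigl(\prod_{j:\,r_j=k}^{\leftarrow}\psi^*[g^C_j]\Bigr)\,e^{H(x_k/y_k)}\,\Bigl(\prod_{i:\,s_i=k}^{\rightarrow}\psi[f_{i,\lambda_i}]\Bigr)
\]
and the arrows point toward increasing indices. Then the determinant in~\eqref{eq:flagged} equals
\[
(-1)^d\prod_{i,l=1}^n(1-a_ib_l)\prod_{l=1}^n\sigma(b_l)\;\bra{-n}e^{-H(\ba_n)}\,\Theta\,e^{-H^*(\bb_n)}\ket{-n},
\]
where $d=\#\{(i,j):r_i<r_j\}+\#\{(i,j):s_i<r_j\}$.
\end{prop}

\begin{proof}
Move all the exponentials in $\Theta$ to the left. The fermions become $\psi^*[\Omega_{[r_j,m]}g_j^C]$ and $\psi[\Omega_{[s_i+1,m]}^{-1}f_{i,\lambda_i}]$. The former kill $e^{-H^*(\bb_n)}\ket{-n}$, by the degree count in Proposition~\ref{prop:wick}. By Lemma~\ref{lem:wick} and~\eqref{eq:szego}, the displayed expression is the determinant in~\eqref{eq:flagged} with the entries having $r_j>s_i$ replaced by zero.

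Such an entry has $i<j$ and equals $\oint f_{i,\lambda_i}g_j^C$. If $\lambda_i>\mu_j$, it is already zero by Lemma~\ref{lem:vanish}(a). Otherwise $\lambda_i=\mu_i=\dots=\mu_j$. In that case the entries $(i',j')$ with $j'\le i<i'$ vanish. Indeed, Lemma~\ref{lem:vanish}(c) applies if $g^C_{j'}=g^\circ_{j',\mu_{j'}}$. If not, $(j',\mu_{j'})$ is a corner, so $\mu_{j'}>\mu_i\ge\lambda_{i'}$ and Lemma~\ref{lem:vanish}(b) applies. Thus the matrix is block triangular, and the entry $(i,j)$ lies outside the diagonal blocks.
\end{proof}

\subsection{Hybrid Grothendieck polynomials}

The hybrid Grothendieck polynomial $\mathcal{H}_{\lambda/\mu}(\xx;\bt,\bw)$ of~\cite{GKL} is a sum over the set-valued reverse plane partitions $T$ of shape $\lambda/\mu$. An entry $k$ in the box $(i,j)$ has weight $t_{i-1}$ if the box above also contains $k$, and weight $x_k$ otherwise. The product of these weights is multiplied by $\bw^{\mathrm{ex}(T)}=\prod_{(i,j)}w_i^{|T(i,j)|-1}$.

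Superscripts $\mathrm{row}(\br,\bs)$ and $\mathrm{col}(\br,\bs)$ restrict the entries in row $i$, respectively column $i$, to $[r_i,s_i]$. Write $\xx_{[r,s]}=(x_r,\dots,x_s)$, $\bt_i=(t_1,\dots,t_i)$, and $\bw_i=(w_1,\dots,w_i)$. These alphabets are empty if $r>s$ or $i\le0$.

\begin{cor}\label{cor:hybrid}
Let $\mu\subseteq\lambda$ be partitions and $\br,\bs$ flags of length $n$. For $n\ge\ell(\lambda)$ and $n\ge\lambda_1$ respectively,
\begin{align*}
\mathcal{H}^{\mathrm{row}(\br,\bs)}_{\lambda/\mu}&=\prod_{i=1}^n\prod_{k=r_i}^{s_i}(1+w_ix_k)\,
\det\Bigl[\sum_{p\ge0}h_{\lambda_i-\mu_j-i+j+p}(\xx_{[r_j,s_i]}\sqcup\bt_{i-1}/\bt_{j-1})\,e_p(\bw_{i-1}/\bw_j)\Bigr]_{i,j=1}^n,\\
\mathcal{H}^{\mathrm{col}(\br,\bs)}_{\lambda/\mu}&=
\det\Bigl[\sum_{p\ge0}e_{\lambda'_i-\mu'_j-i+j+p}(\xx_{[r_j,s_i]}\sqcup\bt_{\lambda'_i-1}/\bt_{\mu'_j})\,h_p(\bw_{\lambda'_i}/\bw_{\mu'_j})\Bigr]_{i,j=1}^n.
\end{align*}
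\end{cor}

\begin{proof}
Use the wirings of the plane
\begin{equation}\label{eq:hybrid_wiring}
a_{\es(i,j)}=t_i,\qquad b_{\es(i,j)}=-w_i,\qquad a_{\ee(i,j)}=b_{\ee(i,j)}=0,
\end{equation}
with $t_i=w_i=0$ for $i\le0$. Take $\yy=0$ and $C=\emptyset$. Then $\rho_c=1$, $\varepsilon_{(i,j)}=w_i$, and $U_\theta=\prod_c\xi_c$. So $\wt(T)$ is the hybrid weight divided by $\prod_i\prod_{k=r_i}^{s_i}(1+w_ix_k)$. Moreover
\[
f_{i,\lambda_i}g^\circ_{j,\mu_j}=z^{\lambda_i-\mu_j-1}\,\frac{\prod_{k<j}(z-t_k)}{\prod_{k<i}(z-t_k)}\cdot\frac{\prod_{k<i}(1+w_kz)}{\prod_{k\le j}(1+w_kz)},
\]
where all products start at $k=1$. Theorem~\ref{thm:flagged} gives the first formula.

For the second, apply Theorem~\ref{thm:flagged} to $\lambda'/\mu'$ and $a',b'$, with the variables $0/{-\xx}$. Now $\rho$ and all row factors $\sigma_k$ equal $1$. By Lemma~\ref{lem:transpose}, a transposed tableau has exactly the hybrid weight. The integrand is
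\[
z^{\lambda'_i-\mu'_j-i+j-1}\prod_{k=r_j}^{s_i}(1+x_k/z)\,\frac{\prod_{k<\lambda'_i}(1+t_k/z)}{\prod_{k\le\mu'_j}(1+t_k/z)}\cdot\frac{\prod_{k\le\mu'_j}(1-w_kz)}{\prod_{k\le\lambda'_i}(1-w_kz)}.\qedhere
\]
\end{proof}

In the last statement, $\chi(\cdot)$ is $1$ if its argument holds and $0$ otherwise. Boxes outside $\lambda/\mu$ are regarded as empty.

\begin{cor}\label{cor:hybrid_dual}
For partitions $\lambda,\mu$,
\[
\bigl\langle\mathcal{H}_\lambda(\xx;\bt,\bw),\,\mathcal{H}_\mu(\xx;-\bw,-\bt)\bigr\rangle=\delta_{\lambda\mu}\prod_{i:\,\lambda_i>\lambda_{i+1}}\frac{1}{1+t_iw_i}.
\]
For $\mu\subseteq\lambda$, summing over the set-valued reverse plane partitions of shape $\lambda/\mu$,
\[
\omega\mathcal{H}_{\lambda/\mu}(\xx;\bt,\bw)=\sum_T\bw^{\mathrm{ex}(T)}\prod_{(i,j)}\prod_{k\in T(i,j)}
\frac{t_{i-1}\,\chi\bigl(k\in T(i-1,j)\bigr)+x_k\,\chi\bigl(k\notin T(i,j+1)\bigr)}{1-w_ix_k\,\chi\bigl(k\notin T(i,j-1)\bigr)}.
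\]
\end{cor}

\begin{proof}
Restrict~\eqref{eq:hybrid_wiring} to the quadrant. By Theorem~\ref{thm:main}, $G_\lambda(\xx;a,b)=\mathcal{H}_\lambda(\xx;\bt,\bw)$ and $G_\lambda(\xx;b,a)=\mathcal{H}_\lambda(\xx;-\bw,-\bt)$. Take $n=\ell(\lambda)$. Our boundary convention gives $\rho_{(i,1)}=\bar\rho_{(i,1)}=1+t_iw_i$, and all other $\rho_c,\bar\rho_c$ in the quadrant equal $1$. Also $A_i=1+t_iw_i$ if $\lambda_i=\lambda_{i+1}$, and $A_i=1$ otherwise. So Corollary~\ref{cor:hall} gives the first formula.

For the second, use~\eqref{eq:hybrid_wiring} in the plane with $C=\emptyset$, general $\yy$, and flags allowing all variables. By Theorem~\ref{thm:flagged}, $\prod_i\sigma(-w_i)^{-1}\sum_T\wt(T)$ is a symmetric function evaluated at $\xx/\yy$. At $\yy=0$ it is $\mathcal{H}_{\lambda/\mu}(\xx;\bt,\bw)$. Its value at $0/{-\xx}$ is therefore $\omega\mathcal{H}_{\lambda/\mu}$, and~\eqref{eq:U} becomes the stated weight.
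\end{proof}

\end{document}
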